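\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\vf}{\varphi}
\newcommand{\stm}[2]{\medskip\noindent\textbf{(#1)} \emph{#2}\medskip}
\begin{document}

\title{\bf Three Residual Symmetries in the See-Saw\\ and the Solar Mixing Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A finite flavor group fixes a column of the lepton mixing matrix when charged
leptons and neutrinos preserve different subgroups. The known columns miss the
solar angle measured by JUNO. The see-saw contains three mass matrices, and we
let each of them preserve its own subgroup. We derive the necessary and
sufficient condition for a column to be fixed. For irreducible triplets, no
group of order less than 60 gives anything new. For the simple groups $A_5$ and
$PSL_2(7)$ we list all the additional columns. Five of them predict
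$\sin^2\theta_{12}$ between 0.297 and 0.308, and we prove that these cannot
follow from two residual subgroups of any finite group. With CP, $A_5$ gives a
one-parameter pattern with $\sin^2\theta_{12}=0.298$, $\sin^2\theta_{23}=0.493$
and $\delta=180^\circ\pm33^\circ$. We realize it in a supersymmetric model with
natural vacuum alignment and three real parameters in the neutrino sector.
\end{abstract}

\section{Introduction}

The three lepton mixing angles have been measured, and after the JUNO results
\cite{JUNO} the error on $\sin^2\theta_{12}$ is below 2\%. We use the fit in
Table~\ref{data}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Quantity & best fit & $3\sigma$ range\\
\hline
$\sin^2\theta_{12}$ & $0.3039^{+0.0054}_{-0.0055}$ & 0.2875 -- 0.3212\\
$\sin^2\theta_{23}$ & $0.480^{+0.076}_{-0.015}$ & 0.441 -- 0.581\\
$\sin^2\theta_{13}$ & $0.02240^{+0.00052}_{-0.00057}$ & 0.02069 -- 0.02400\\
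$\delta$ (degrees) & $207^{+24}_{-38}$ & 117 -- 406\\
$\Delta m^2_{21}$ ($10^{-5}$ eV$^2$) & $7.451^{+0.071}_{-0.069}$ & 7.241 -- 7.662\\
$\Delta m^2_{31}$ ($10^{-3}$ eV$^2$) & $2.514\pm0.015$ & 2.469 -- 2.563\\
\hline
\end{tabular}
\caption{NuFIT 7.0, normal ordering, variant ATM-IC23 \cite{NuFIT}.}
\label{data}
\end{table}

Altarelli and Feruglio \cite{AF} explain mixing by a finite group that is broken
to one subgroup for the charged leptons and to another for the neutrinos. They
also require the model to be natural: the flavon vacuum expectation values
(VEVs) must follow from the most general superpotential, in a whole region of
its parameters. Their $A_4$ model gives Tri-Bimaximal mixing, which has
$\theta_{13}=0$ and is now excluded.

The two-subgroup mechanism has been studied in great generality
\cite{Lam,TFH,HS}. For Majorana neutrinos, all the matrices that it can fix
completely were classified in ref.~\cite{FG}. The viable ones had a column with
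$|U_{e2}|^2=1/3$, which now gives too large a solar angle. A residual $Z_2$
fixes a single column, and adding CP leaves a single free parameter \cite{FHZ}.
Refs.~\cite{JP,DGKP,DLLP} survey the resulting patterns. Every candidate column
collected in ref.~\cite{DGKP} gives either $\sin^2\theta_{12}\le0.283$ or
$\sin^2\theta_{12}\ge0.318$. The best one, the TM$_1$ column $(2/3,1/6,1/6)$, is
$2.6\sigma$ from the data. Patterns with two free parameters survive
\cite{DLLP}, but they fix only one entry of the mixing matrix.

In the see-saw model of ref.~\cite{AF} the Dirac neutrino mass matrix is
invariant under the full flavor group. We drop this assumption. If the Dirac
matrix preserves only a subgroup that acts irreducibly, Schur's lemma still
fixes it up to a factor. It then transfers the residual symmetry of the heavy
neutrinos to the light ones. However, the transferred symmetry need not belong
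to the flavor group, or to any finite group together with the charged lepton
symmetry. This leads to new predictions, independent of the masses, from groups
as small as $A_5$.

Several related ideas are known. In indirect \cite{KL} and tri-direct
\cite{DKL} models, different right-handed neutrinos couple to differently
aligned flavons. The transfer of a symmetry from a singlet sector through the
see-saw is studied in ref.~\cite{LS}, and bi-triplet flavons connect different
copies of a flavor group in ref.~\cite{VKZ}. The two inequivalent triplets of
$A_5$ are assigned to $l$ and $\nu^c$ in ref.~\cite{DLM}. There the Majorana
matrix is trivial and the Dirac matrix carries the usual residual symmetry, so
the mixing is of the known type. Flavons breaking $A_5$ to $A_4$ appear in
ref.~\cite{CKY}, and sextets of $PSL_2(7)$ in ref.~\cite{KL7}. To our knowledge
the criterion of Sect.~2, and the viable columns that follow from it, are new.

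\section{Fixed columns in the see-saw mechanism}

Let $G$ be a finite group, acting through unitary triplets as $l\to\rho(g)l$ and
$\nu^c\to\rho'(g)^*\nu^c$. We write the Dirac term as $\nu^{cT}m_D\,\nu$ and the
heavy Majorana matrix as $M$, so that
\begin{equation}
m_\nu=m_D^T\,N\,m_D~,\qquad N=M^{-1}~.
\end{equation}
The three mass matrices are invariant under subgroups $G_e$, $G_D$ and $G_M$:
\begin{align}
\rho(g)^\dagger\, m_l^\dagger m_l\,\rho(g)&=m_l^\dagger m_l && (g\in G_e)~,\nonumber\\
m_D\,\rho(g)&=\rho'(g)\,m_D && (g\in G_D)~,\label{inv}\\
\rho'(g)^T N\,\rho'(g)&=N && (g\in G_M)~.\nonumber
\end{align}
As usual $G_e$ is abelian and distinguishes the three generations. Its joint
eigenvectors $t_\alpha$ define the charged lepton basis. Throughout we assume
that generic solutions of eq.~(\ref{inv}) give three distinct non-zero light
masses and three distinct non-zero heavy masses.

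We call a unit vector $u$ \emph{fixed} if it is a neutrino mass eigenstate, that
is $m_\nu u\propto u^*$, for all allowed $m_D$ and $N$. The mixing matrix then
has a column with squared moduli $x_\alpha=|t_\alpha^\dagger u|^2$. Since $m_D$
is invertible, $\rho$ and $\rho'$ are equivalent on $G_D$. We choose a unitary
$W$ with $W\rho(g)=\rho'(g)W$ for $g\in G_D$.

\stm{I}{A vector $u$ is fixed if and only if both of the following hold:
(a) $u$ lies in an irreducible component of $\rho|_{G_D}$ that occurs only once;
(b) there is $S\in G_M$ with $\rho'(S)=\pm W(2uu^\dagger-1)W^\dagger$.}

To prove this, note that the allowed Dirac matrices are $m_D=WC$, where $C$ runs
over the algebra $\mathcal A$ of matrices commuting with $\rho(G_D)$. Take a
basis that diagonalizes one $N$ with distinct masses. There $\rho'(G_M)$
consists of diagonal sign matrices. Let $V_j$ be their joint eigenspaces. The
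allowed $N$ are all the symmetric matrices that are block diagonal with respect
to the $V_j$. They include $N=v^*v^\dagger$ for every $v\in V_j$.

The condition $m_\nu u\propto u^*$ is polynomial in $C$ and $N$, so it extends
to singular matrices. For $N=v^*v^\dagger$ we have $m_\nu=y^*y^\dagger$ with
$y=C^\dagger W^\dagger v$. Hence $y$ must be parallel or orthogonal to $u$. We
now use three times the fact that a group is not the union of two proper
subgroups.

For $C=1$, every vector of $V_j$ is parallel or orthogonal to $Wu$. So one of
the $V_j$ is the line spanned by $Wu$. Some $S\in G_M$ then has a sign on this
line opposite to both of its other signs, which is (b). Next take $v=Wu$. Every
$C^\dagger u$ is parallel or orthogonal to $u$, and $1\in\mathcal A$, so all of
them are parallel. Thus $u$ is a common eigenvector of $\mathcal A$, which by
Schur's lemma is (a).

Conversely, (a) gives $Cu=\lambda u$ and $C^Tu^*=\lambda u^*$, while (b) gives
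$NWu=n\,(Wu)^*$. Therefore $m_\nu u=\lambda^2n\,u^*$, and (I) is proved.

\medskip
The light neutrinos are invariant under $W^\dagger\rho'(S)W$, which may lie
outside $\rho(G)$. To say precisely when this is new, we call $u$
\emph{conventional} if some finite subgroup of $U(3)$ contains both $\rho(G_e)$
and an abelian group that has $u$ as a non-degenerate joint eigenvector. This
covers every column of the two-subgroup mechanism, for Majorana or Dirac
neutrinos and for groups of any order.

If the component in (a) has dimension one, $u$ is conventional. This is clear if
$\rho(G_D)$ is abelian. Otherwise a non-trivial commutator has eigenvalues
$(1,\lambda,\lambda^*)$ with $\lambda\neq1$, and the first belongs to $u$. New
columns therefore require a non-abelian $G_D$. They also require a large enough
$G$:

\stm{II}{If $\rho$ and $\rho'$ are irreducible and $|G|<60$, every fixed $u$ is
conventional.}

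We use the classification of finite subgroups of $U(3)$ \cite{Bl}. An
irreducible subgroup of order less than 60 is monomial. Its permutation part is
$Z_3$ or $S_3$, and in the second case its image in $PU(3)$ is $S_4$ or
$(Z_3\times Z_3)\rtimes Z_2$.

Suppose first that the component has dimension two. Then $\rho'(G_D)$ is
non-abelian and reducible, which is impossible if the permutation part is $Z_3$.
The image of $G_D$ in $PU(3)$ is therefore $D_3$ or $D_4$, and it is a maximal
subgroup of the image of $G$. The singlet direction of $G_D$ is orthogonal to
$Wu$, so $\rho'(S)$ preserves it. By maximality $\rho'(S)\propto\rho'(h)$ for
some $h\in G_D$. Then $u$ is a non-degenerate eigenvector of $\rho(h)$.

Suppose next that $G_D$ is irreducible. It is enough to show that $\rho(G)$ and
$W^\dagger\rho'(G)W$ generate a finite group. If $G_D$ has index at most two,
both groups normalize $\rho(G_D)$. Only scalars centralize it, and the
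determinants take finitely many values, so the generated group is finite. If the
index is larger, $|G_D|<20$ and so $G_D=A_4$. Now $A_4$ is monomial in only one
frame, so both groups are monomial in that frame. We choose phases so that $A_4$
contains the cyclic permutation matrix $E$. Each non-zero entry of an element
$g$ of either group is a diagonal entry of some $gE^k$. It is thus an eigenvalue
of an element of finite order, hence a root of unity. The generated group is
again finite, and (II) follows.

\section{The groups $A_5$ and $PSL_2(7)$}

These are the only non-abelian simple groups with an irreducible triplet
\cite{Bl}. Their involutions have the form $2rr^\dagger-1$, and we call the unit
vector $r$ an \emph{axis}. By (I), $Wu$ is an axis of $\rho'$.

\stm{III}{Let $G$ be $A_5$ or $PSL_2(7)$, with $\rho$ and $\rho'$ irreducible.
Every fixed column is conventional or appears, up to the order of its entries,
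in Table~\ref{tA5} or Table~\ref{tP}. All the columns in these tables occur.}

If $\rho'=\rho$ we can take $W=1$, and $u$ is conventional. Consider a component
of dimension two. The non-abelian reducible subgroups are $D_3$ and $D_5$ in
$A_5$, and $D_3$ and $D_4$ in $PSL_2(7)$. Any subgroup that strictly contains
one of them is irreducible. As in the proof of (II), this forces $S\in G_D$, and
$u$ is conventional.

We are left with inequivalent triplets that become equivalent and stay
irreducible on $G_D$. For $A_5$ this means $(\rho,\rho')=(3,3')$ and
$G_D=H\equiv A_4$. For $PSL_2(7)$ it means $\rho'=\rho^*$, with $G_D$ equal to
$H\equiv S_4$ or to its $A_4$ subgroup; both give the same $W$. The other
choices are related to these by the outer automorphism and complex conjugation,
which do not change the list of moduli. If $S\in H$ or $G_e\subset H$ the column
is conventional. In both groups $H$ permutes the twelve remaining axes of
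$\rho'$ transitively. So we can fix one $u$ and run over $G_e$.

\subsection{The columns of $A_5$}

Let $\vf=(1+\sqrt5)/2$. We take $A_4$ to be generated by ${\rm diag}(1,-1,-1)$
and the cyclic permutation in both triplets, so that $W=1$. The axes of $\rho$
are the coordinate axes and the cyclic permutations of
$(1,\pm\vf^{-1},\pm\vf)/2$. The matrices of $\rho'$ follow by
$\vf\to-\vf^{-1}$. We choose
\begin{equation}
u=\tfrac12\,(1,\ \vf,\ -\vf^{-1})~.\label{uA5}
\end{equation}

For $G_e=Z_3$ or $Z_5$, one eigenvector is the real rotation axis $a$ and the
other two are complex conjugate. The column is
$\big(p,\frac{1-p}2,\frac{1-p}2\big)$ with $p=(a\cdot u)^2$. Outside $A_4$, the
vector $a$ runs over the cyclic permutations of $(0,\vf,\pm\vf^{-1})/\sqrt3$ for
$Z_3$, and of $(0,1,\pm\vf)/\sqrt{\vf+2}$ for $Z_5$. For $G_e=Z_2\times Z_2$ the
eigenvectors form a frame of three axes. One frame consists of the cyclic
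permutations of $(1,-\vf^{-1},\vf)/2$, and the other three follow from it by
sign changes. The scalar products with $u$ give Table~\ref{tA5}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|}
\hline
$G_e$ & columns\\
\hline
$Z_3$ & $\big(p,\frac{1-p}2,\frac{1-p}2\big)$ with $12\,p=5,\ 9,\ \vf^{\pm2},\ \vf^{\pm4}$\\
$Z_5$ & $\big(p,\frac{1-p}2,\frac{1-p}2\big)$ with $4\sqrt5\,p=\vf^{\pm1},\ \vf^{\pm3},\ 5\vf^{\pm1}$\\
$Z_2\times Z_2$ & $\frac1{16}(9,\vf^4,\vf^{-4})$,\quad $\frac1{16}(1,5\vf^2,5\vf^{-2})$,\quad
$\frac1{16}(1,\vf^{\pm4},15-\vf^{\pm4})$\\
\hline
\end{tabular}
\caption{Fixed columns for $G=A_5$, $G_D=A_4$.}
\label{tA5}
\end{table}

\subsection{The columns of $PSL_2(7)$}

Let $\zeta=e^{2\pi i/7}$ and $\beta=\zeta+\zeta^2+\zeta^4=(-1+i\sqrt7)/2$. We
take $S_4$ to be the signed permutation matrices of determinant one. They are
real, so again $W=1$. The 21 axes of $\rho$ are the cyclic permutations of
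$(1,0,0)$, $(0,1,\pm1)/\sqrt2$ and $(\beta,\pm1,\pm1)/2$. We call these types A,
B and C. The axes of $\rho'$ are their complex conjugates, and we choose
$u=(\beta^*,1,1)/2$. The overlaps $p=|r^\dagger u|^2$ are unchanged when the
last two components of $r$ are exchanged. They are
\begin{equation}
\begin{array}{c|cccccc}
r\propto&(1,0,0)&(0,1,0)&(0,1,1)&(0,1,-1)&(1,1,0)&(1,-1,0)\\ \hline
16p&8&4&8&0&4&8\\[4pt]
r\propto&(\beta,1,1)&(\beta,1,-1)&(\beta,-1,-1)&(1,\beta,1)&(1,\beta,-1)&(-1,\beta,\pm1)\\ \hline
16p&2&4&14&7&11&1
\end{array}
\label{over}
\end{equation}

For $G_e=Z_2\times Z_2$ the column is read off from three orthogonal axes. There
are ten such frames outside $S_4$. Six are the images under $S_4$ of
$\{(0,1,-1),(\beta,1,1),(\beta,-1,-1)\}$. Four are the images of
$\{(\beta,1,1),(1,\beta,1),(1,1,\beta)\}$.

For $G_e=Z_n$ with $n=3,4$, the normalizer $D_n$ supplies $n$ axes in the plane
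of the two eigenvectors with non-real eigenvalue. On the Bloch sphere of this
plane, the axes form a regular polygon on the equator and the two eigenvectors
sit at the poles. Let $w$ be the squared norm of the projection of $u$ on the
plane. Let $\vec b$ be its Bloch vector, with $|\vec b|=w$. The overlaps with
the axes are $p_j=(w+\vec b\cdot\vec n_j)/2$. Summing $p_j$ and $p_j^2$ gives
$w$ and the equatorial part of $\vec b$. The column is therefore
\begin{equation}
\Big(1-w,\ \frac{w\pm\sqrt\Delta}{2}\Big)~,\qquad
w=\frac2n\sum_jp_j~,\qquad \Delta=3w^2-\frac8n\sum_jp_j^2~.
\label{dih}
\end{equation}
For $Z_4$, the four axes are those that complete a given axis of type B or C to
its two frames. For $Z_3$, the three axes are an axis $r$ of type A or B, an
axis $r'$ of type C with $|r^\dagger r'|^2=1/4$, and the image of $r'$ under
$2rr^\dagger-1$. This gives $12+12$ triples, which accounts for all the $Z_3$
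subgroups outside $S_4$. The resulting sets of overlaps are in Table~\ref{tP}.

The eight $Z_7$ subgroups are permuted transitively by $S_4$. Here it is easier
to fix the generator and vary $u$. We take
\begin{equation}
T=\frac12\begin{pmatrix}\beta&-\beta&0\\-1&-1&-\beta^*\\1&1&-\beta^*\end{pmatrix}.
\end{equation}
It is the product of the involution with axis $(\beta,1,1)/2$ and an element of
$S_4$. Its trace is $\beta$, so its eigenvalues are $\zeta^{2k}$ with $k=1,2,4$.
A $Z_3$ of $S_4$ normalizes $\langle T\rangle$ and divides the twelve vectors
$u$ into four triples, so there are at most four columns. Each is determined by
$\sum_kx_k=1$ and $\sum_kx_k\zeta^{2k}=u^\dagger Tu$. Writing
$8\,u^\dagger Tu=A\beta+B$ and $c_k=2\cos(2\pi k/7)$, the solution is
\begin{equation}
56\,x_k=(16+A-2B)+(6A-5B-16)\,c_k+(8-3A-B)\,c_{3k}~.
\end{equation}
This can be checked with $\sum c_k=\sum c_k\zeta^{2k}=-1$ and
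$\sum c_{3k}\zeta^{2k}=2\beta^*$. The vectors $u=(\beta^*,\pm1,\pm1)/2$ give four
different columns, which therefore exhaust this case. This completes the proof
of (III).

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|cc|cc|}
\hline
\multicolumn{4}{|c|}{$G_e=Z_2\times Z_2$: $16\,x=(8,4,4),\ (0,2,14),\ (4,11,1),\ (8,7,1),\ (2,7,7),\ (14,1,1)$}\\
\hline
$Z_3$: $16p_j$ & $48\,x$ & $Z_4$: $16p_j$ & $32\,x$\\
\hline
$8,7,1$ & $(16,\ 16\pm2\sqrt{21})$ & $8,0,4,4$ & $(16,8,8)$\\
$8,11,1$ & $(8,\ 20\pm2\sqrt{21})$ & $0,14,7,7$ & $(4,14,14)$\\
$4,2,4$ & $(28,\ 10\pm2\sqrt{21})$ & $0,2,1,1$ & $(28,2,2)$\\
$4,4,14$ & $(4,\ 22\pm2\sqrt{21})$ & $8,8,2,14$ & $(0,\ 16\pm4\sqrt7)$\\
$4,7,11$ & $(4,\ 22\pm4\sqrt{21})$ & $4,8,11,1$ & $(8,\ 12\pm2\sqrt7)$\\
$4,1,1$ & $(36,6,6)$ & $4,4,7,1$ & $(16,\ 8\pm2\sqrt7)$\\
$4,2,11$ & $(14,\ 17\pm\sqrt{21})$ & $8,1,2,7$ & $(14,\ 9\pm\sqrt7)$\\
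$4,4,7$ & $(18,\ 15\pm3\sqrt{21})$ & $4,1,4,1$ & $(22,\ 5\pm\sqrt7)$\\
$8,4,1$ & $(22,\ 13\pm\sqrt{21})$ & $4,11,14,1$ & $(2,\ 15\pm\sqrt7)$\\
$8,14,1$ & $(2,\ 23\pm\sqrt{21})$ & $8,7,4,11$ & $(2,\ 15\pm5\sqrt7)$\\
$0,11,11$ & $(4,22,22)$ & &\\
$0,1,1$ & $(44,2,2)$ & &\\
\hline
$Z_7$: $2u$ & $8\,u^\dagger Tu$ & $56\,x_k$ & $(x_1,x_2,x_4)$\\
\hline
$(\beta^*,1,1)$ & $5\beta+4$ & $13-6c_k-11c_{3k}$ & $(0.4525,0.0349,0.5126)$\\
$(\beta^*,1,-1)$ & $5\beta+2$ & $17+4c_k-9c_{3k}$ & $(0.6822,0.0714,0.2464)$\\
$(\beta^*,-1,1)$ & $-\beta-6$ & $27+8c_k+17c_{3k}$ & $(0.1133,0.7971,0.0896)$\\
$(\beta^*,-1,-1)$ & $3\beta$ & $19+2c_k-c_{3k}$ & $(0.4160,0.3011,0.2829)$\\
\hline
\end{tabular}
\caption{Fixed columns for $G=PSL_2(7)$, $G_D=S_4$. A $\pm$ stands for the
second and third entries.}
\label{tP}
\end{table}

\section{Comparison with the data}

The $3\sigma$ ranges in Table~\ref{data} imply
\begin{equation}
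0.662<|U_{e1}|^2<0.698~,\quad 0.280<|U_{e2}|^2<0.315~,\quad 0.020<|U_{e3}|^2\le0.024~.
\end{equation}
No entry of Tables~\ref{tA5} and \ref{tP} lies in the third interval.
Table~\ref{viable} lists all the cases with an entry in one of the first two.
The entry $x_e$ gives $\theta_{12}$ in terms of $\theta_{13}$. The entry $x_\mu$
then relates $\delta$ to $\theta_{23}$:
\begin{equation}
|U_{\mu1}|=|s_{12}c_{23}+c_{12}s_{13}s_{23}e^{i\delta}|~,\qquad
|U_{\mu2}|=|c_{12}c_{23}-s_{12}s_{13}s_{23}e^{i\delta}|~.
\label{sumd}
\end{equation}
A solution for $\delta$ exists only in the interval of $\theta_{23}$ shown in
the last column.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
&$G,\ G_e$ & column & $(x_e,x_\mu,x_\tau)$ & $\sin^2\theta_{12}$ & pull & $\sin^2\theta_{23}$\\
\hline
1&$A_5,\ Z_3$ & second & $(7/24,\ 5/12,\ 7/24)$ & 0.298 & $-1.0$ & 0.318 -- 0.509\\
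2&$PSL_2(7),\ Z_3$ & second & $(7/24,\ 0.4496,\ 0.2587)$ & 0.298 & $-1.0$ & 0.275 -- 0.461\\
3&$PSL_2(7),\ Z_4$ & first & $(11/16,\ 0.2389,\ 0.0736)$ & 0.297 & $-1.3$ & 0.076 -- 0.448\\
4&$PSL_2(7),\ Z_7$ & first & $(0.6822,\ 0.0714,\ 0.2464)$ & 0.302 & $-0.3$ & 0.568 -- 0.929\\
5&$PSL_2(7),\ Z_7$ & second & $(0.3011,\ 0.4160,\ 0.2829)$ & 0.308 & $+0.8$ & 0.310 -- 0.504\\
\hline
$5'$&$PSL_2(7),\ Z_7$ & second & $(0.2829,\ 0.4160,\ 0.3011)$ & 0.289 & $-2.6$ & 0.328 -- 0.515\\
6&$PSL_2(7),\ Z_2^2$ & first & $(11/16,\ 1/4,\ 1/16)$ & 0.297 & $-1.3$ & $\le0.405$\\
\hline
\end{tabular}
\caption{Columns that reproduce the solar angle, for $\sin^2\theta_{13}=0.0224$.
The pull is in standard deviations. Exchanging $x_\mu$ and $x_\tau$ gives a
second solution, with $\sin^2\theta_{23}\to1-\sin^2\theta_{23}$ and
$\cos\delta\to-\cos\delta$.}
\label{viable}
\end{table}

Case 6 needs a value of $\theta_{23}$ outside the allowed range. Case $5'$ is a
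permutation of case 5 and fits no better than TM$_1$. Cases 1 to 5 all lie in
the interval left empty by the known columns. Cases 1 and 5 also admit the
best-fit value of $\theta_{23}$. A scan over larger groups could not have found
them, because:

\stm{IV}{None of the columns 1 to 5 is conventional.}

The proof uses traces and roots of unity, in the spirit of ref.~\cite{Gr}. Let
$u$ be a non-degenerate joint eigenvector of an abelian group. For each of the
other two eigenvectors, choose a group element whose eigenvalue there differs
from its eigenvalue on $u$. Then $uu^\dagger$ is a product of two factors of the
form $(g-\lambda')/(\lambda-\lambda')$. The same holds for
$t_\alpha t_\alpha^\dagger$. If all these elements lie in one finite group, the
traces of their products are algebraic integers. Since
$x_\alpha={\rm Tr}(uu^\dagger t_\alpha t_\alpha^\dagger)$, it follows that
\begin{equation}
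x_\alpha\prod_{j=1}^4(1-\epsilon_j)\quad\text{is an algebraic integer}
\label{int}
\end{equation}
for some roots of unity $\epsilon_j\ne1$.

Let $v_p$ be a $p$-adic valuation with $v_p(p)=1$. Then $v_p(1-\epsilon)$
vanishes unless the order of $\epsilon$ is a power of $p$, and it is at most
$1/(p-1)$.
\begin{itemize}
\item Columns 1 and 2 contain $7/24$, which has $v_2=-3$ and $v_3=-1$. This needs
three factors for the prime 2 and two others for the prime 3. Eq.~(\ref{int})
has only four.
\item Column 3 contains $(5+\sqrt7)/32$. The numerator has norm 18, so
$v_2=-9/2<-4$.
\item In columns 4 and 5, the numbers $1,c_k,c_{3k}$ are an integral basis of
$\mathbb Q(c_1)$. In this cubic field 2 is inert and 7 is totally ramified. The
numerators $56x_k$ are divisible by neither, so $v_2=-3$ and $v_7\le-1/3$. Again
five factors would be needed.
\end{itemize}
This proves (IV). Together with (II), it shows that 60 is the smallest order at
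which irreducible triplets give a non-conventional column.

\section{$A_5$ and CP}

We now add CP to case 1, following the method of ref.~\cite{FHZ}. In the real
basis of Sect.~3.1, CP acts as complex conjugation. The Dirac matrix is
proportional to the identity, so $m_\nu\propto M^{-1}$. The vector $u$ of
eq.~(\ref{uA5}) belongs to one frame of axes of $\rho'$, whose other members are
\begin{equation}
v_2=\tfrac12(\vf,-\vf^{-1},1)~,\qquad v_3=\tfrac12(-\vf^{-1},1,\vf)~.
\end{equation}
The relevant $Z_3$ has axis $a=(0,\vf,\vf^{-1})/\sqrt3$. Its components in the
frame $(u,v_2,v_3)$ are
\begin{equation}
(a_1,a_2,a_3)=\frac1{\sqrt{12}}\,(\sqrt5,\ -\vf^{-2},\ \vf^2)~.
\end{equation}
We identify $a$ with the muon direction, as happens in the model of the next
section. The electron direction $t$ is one of the two isotropic vectors
orthogonal to $a$:
\begin{equation}
(t^\dagger u,\ t^\dagger v_2,\ t^\dagger v_3)=\sqrt{\tfrac67}\,
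\big(1-a_1^2,\ -a_1a_2+ia_3,\ -a_1a_3-ia_2\big)~.
\label{erow}
\end{equation}

A residual CP that commutes with $S$ is complex conjugation times an element of
the Klein group of this frame. If the element is $1$ or $S$, the mass
eigenstates are real. The electron and tau rows then have equal moduli, which is
excluded. For the other two elements,
\begin{equation}
M=\sum_iM_i\,u_iu_i^T~,\qquad
u_1=-s\,v_2+ic\,v_3~,\quad u_2=u~,\quad u_3=c\,v_2+is\,v_3~,
\label{Mcp}
\end{equation}
with real $M_i$, $c=\cos\theta$ and $s=\sin\theta$. The mixing matrix depends
only on $\theta$, apart from the signs of the masses. With
$\kappa=-3\sqrt5\cos2\theta$, the scalar products give
\begin{equation}
|U_{e2}|^2=\frac7{24}~,\qquad |U_{\mu3}|^2=\frac{7+\kappa}{24}~,\qquad
|U_{e3}|^2=\frac{17-\kappa-4\sqrt{15}\,\sin2\theta}{48}~.
\end{equation}
Eliminating $\theta$, and writing $q=17-48\sin^2\theta_{13}$, we find
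\begin{equation}
\sin^2\theta_{12}=\frac7{24\cos^2\theta_{13}}~,\quad
\sin^2\theta_{23}=\frac{7+\kappa}{24\cos^2\theta_{13}}~,\quad
\kappa=\frac3{19}\Big(q\pm4\sqrt{\tfrac{285-q^2}3}\Big)~.
\end{equation}
For $\sin^2\theta_{13}=0.0224$ the lower sign gives $\sin^2\theta_{23}=0.318$
and is excluded. The upper sign gives $\kappa=4.558$, and eq.~(\ref{sumd}) gives
$\cos\delta=-0.838$. Thus
\begin{equation}
\sin^2\theta_{12}=0.298~,\qquad\sin^2\theta_{23}=0.493~,\qquad
\delta=213^\circ\ \text{or}\ 147^\circ~.
\label{pred}
\end{equation}
The two values of $\delta$ belong to CP-conjugate vacua. For the first, each of
the three numbers is within about $1\sigma$ of Table~\ref{data}. The Majorana
phases are also fixed, modulo $\pi$, by
\begin{equation}
U_{e1}^2=-0.665+0.166\,i~,\qquad U_{e2}^2=0.292~,\qquad U_{e3}^2=-0.013+0.018\,i~,
\label{maj}
\end{equation}
or by the complex conjugate values.

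\section{A natural model}

We show that this pattern meets the naturalness requirement of ref.~\cite{AF}.
We use the supersymmetric driving-field method described there, which was
applied to $A_5$ with a different alignment in ref.~\cite{FP}. The symmetry is
$A_5\times U(1)^4\times U(1)_R$ together with CP, so all couplings are real. The
fields are listed in Table~\ref{fields}.

\begin{table}[h]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c||ccccc||cccccc||ccccc|}
\hline
&$l$&$\nu^c$&$e^c$&$\mu^c$&$\tau^c$&$\xi$&$\chi$&$\xi'$&$\eta_{1,2}$&$\Sigma$&$\psi$&
$\chi^0$&$\eta^0_{1,2}$&$\Sigma^0$&$\sigma_1$&$\sigma_2$\\
\hline
$A_5$&3&$3'$&1&1&1&1&4&1&4&5&3&4&4&4&1&1\\
$Q_1$&$-1$&0&1&1&1&1&1&0&0&0&0&$-2$&0&0&0&0\\
$Q_2$&1&$-1$&$-1$&$-1$&$-1$&0&0&1&1&0&0&0&$-2$&0&0&0\\
$Q_3$&0&0&$-2$&$-1$&0&0&0&0&0&1&0&0&0&$-2$&0&$-1$\\
$Q_4$&0&0&$-1$&$-1$&$-1$&0&0&0&0&0&1&0&0&0&$-2$&$-2$\\
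$R$&1&1&1&1&1&0&0&0&0&0&0&2&2&2&2&2\\
\hline
\end{tabular}
\caption{Matter fields, flavons and driving fields. The Higgs doublets are
neutral.}
\label{fields}
\end{table}

We write a quartet as five numbers with zero sum, permuted by $A_5$. The five
labels correspond to the five frames of axes, and label 5 is the coordinate
frame. The quartet in the product of two quartets is
$(\chi\chi')_i=\chi_i\chi'_i-\frac15\chi\cdot\chi'$. We write $\Sigma$ as a
symmetric traceless matrix.

The coupling of a quartet to $3'\times3$ is the matrix $m(\chi)=\sum_k\chi_kW_k$.
Here $W_k=\rho'(g)\rho(g)^{-1}$, where $g$ takes label 5 to label $k$. We have
$W_5=1$, and $\sum_kW_k=0$ because $3'\times3$ contains no singlet. The
involution with axis $(1,\vf^{-1},\vf)/2$ gives
\begin{equation}
W_1=-\frac14+\frac{\sqrt5}4
\begin{pmatrix}0&\vf^{-1}&-\vf\\ \vf&0&-\vf^{-1}\\-\vf^{-1}&-\vf&0\end{pmatrix},
\end{equation}
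and $W_{2,3,4}$ are its conjugates by the diagonal sign matrices of $A_4$. For
$\mathsf A=(1,1,1,1,-4)$ and $\mathsf B=(1,1,-1,-1,0)$, with a suitable
numbering,
\begin{equation}
m(\mathsf A)=-5~,\qquad m(\mathsf B)\propto\vf^{-1}E_{23}+\vf\,E_{32}~,
\label{mAB}
\end{equation}
where the $E_{ij}$ are matrix units.

Omitting the Higgs doublets and the cutoff $\Lambda$, and summing over all
contractions, the superpotential is $w_l+w_d$ with
\begin{align}
w_l={}&y_\tau\tau^c(l\psi)+y_\mu\mu^c(l\Sigma\psi)+y_ee^c(l\Sigma\Sigma\psi)
+y_D\,\nu^{cT}m(\chi)\,l+\nu^c\nu^c\,(x_0\xi'^2+x_{bc}\eta_b\eta_c)~,\\
w_d={}&\chi^0\!\cdot[g_1(\chi\chi)+g_2\xi\chi]
+\eta_a^0\!\cdot[g_{abc}(\eta_b\eta_c)+h_{ab}\xi'\eta_b]\nonumber\\
&+g_3\,\Sigma^0\!\cdot(\Sigma\Sigma)_4+g_4\,\sigma_1\,\psi^T\psi+g_5\,\sigma_2\,\psi^T\Sigma\psi~.
\end{align}
Each $Q_i$ counts the flavons of one sector, and no flavon has a negative
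charge. Holomorphy therefore forbids all terms with additional flavons.

\subsection{Vacuum alignment}

\emph{Dirac sector.} Since $(\mathsf A\mathsf A)=-3\mathsf A$, the F-terms of
$\chi^0$ vanish for $\chi=(g_2\xi/3g_1)\,\mathsf A$. The Jacobian with respect
to $\chi$ has eigenvalue $-g_2\xi$ on the $A_4$ singlet and $5g_2\xi/3$ on the
triplet. The direction is thus isolated. It preserves $A_4$, and $m_D\propto1$
by eq.~(\ref{mAB}).

\emph{Majorana sector.} Here we renumber the labels so that the frame
$(u,v_2,v_3)$ is the fifth. Consider first the couplings for which the equations
are
\begin{equation}
(\eta_1\eta_1)+3\xi'\eta_1=0~,\qquad(\eta_2\eta_2)+\tfrac15\xi'\eta_1=0~.
\end{equation}
Because $(\mathsf B\mathsf B)=\mathsf A/5$, they are solved by
$\eta_1=\xi'\mathsf A$ and $\eta_2=i\xi'\mathsf B$. The Jacobian is block
triangular, and its first block is invertible as above. A vector $z$ in the
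kernel of the second block has $\mathsf B_iz_i$ independent of $i$. Since
$\mathsf B_5=0$ and $\sum z_i=0$, it vanishes.

By the implicit function theorem, this solution for $\eta_b/\xi'$ continues
uniquely to a full neighborhood in the space of all the real couplings
$g_{abc}$, $h_{ab}$. The starting solution is invariant under $S=(12)(34)$ and
under $(13)(24)$ combined with CP. By uniqueness, so is the continued one. Hence
throughout the region
\begin{equation}
\eta_b=\xi'\,(\alpha_b\mathsf A+i\gamma_b\mathsf B)~,\qquad\alpha_b,\gamma_b\ \text{real}~.
\label{eta}
\end{equation}

\emph{Charged lepton sector.} Let $d_k$ be the sum of the squared diagonal
entries of $\Sigma$ in frame $k$. The components of $(\Sigma\Sigma)_4$ are $d_k$
minus their mean, and this mean is $\frac25{\rm Tr}\,\Sigma^2$. Take
$\Sigma\propto{\rm diag}(1,\omega,\omega^2)$ in some frame $k$, with
$\omega=e^{2\pi i/3}$. Its square carries a non-trivial character of the
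corresponding $A_4$. The quartet contains no such character, so
$(\Sigma\Sigma)_4=0$.

To see that the Jacobian has rank four, it is enough to test one variation in
each of two $A_4$ components. For $\delta\Sigma=\Sigma^*$, the change in $d_k$
is $5/2$ times the change in the mean. For $\delta\Sigma=E_{23}+E_{32}$, $d_k$
does not change. In the frame built on $(1,-\vf^{-1},\vf)/2$, the diagonal
entries of $\Sigma$ are a non-zero multiple of the three powers of $\omega$.
Those of $\delta\Sigma$ are the unequal real numbers
$(-1,-\vf^{-1},\vf)/2$. So $d$ does change in that frame, and the direction of
$\Sigma$ is isolated.

The equations $\psi^T\psi=\psi^T\Sigma\psi=0$ have the four simple solutions
$\psi\propto(1,\pm\omega^2,\pm\omega)$. For the upper signs,
\begin{equation}
\psi\propto(1,\omega^2,\omega)~,\qquad\Sigma\psi\propto(1,1,1)~,\qquad
\Sigma^2\psi\propto(1,\omega,\omega^2)~.
\label{ch}
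\end{equation}
By the $A_4$ character, all contractions in the electron term vanish or are
proportional to the last vector. The three vectors are the eigenvectors of a
$Z_3$, and the muon is the one along the real axis. We choose the frame and the
signs so that this axis is $a$.

In every sector the Jacobian has maximal rank, so the driving fields vanish. The
only flat directions are the four overall scales. If the $U(1)$ factors are
gauged, D-terms can fix them, as for the Froggatt--Nielsen flavon of
ref.~\cite{AF}. We do not discuss anomaly cancellation. As usual, our vacuum is
one of several degenerate supersymmetric vacua.

\subsection{Masses and corrections}

Let $\varepsilon$ denote a VEV in units of $\Lambda$. Eq.~(\ref{ch}) gives
$m_\tau:m_\mu:m_e\sim1:\varepsilon_\Sigma:\varepsilon_\Sigma^2$, by a mechanism
like that of ref.~\cite{Lin}. For $\varepsilon_\Sigma\approx0.02$ the two
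observed ratios need coefficients of about 3 and $1/4$.

The quintet in $\eta_b\eta_c$ is the traceless symmetric part of
$m(\eta_b)m(\eta_c)^T$. The matrix with columns $u,v_2,v_3$ is minus an
involution of $\rho'$, so eq.~(\ref{mAB}) carries over to this frame in this
order. From eq.~(\ref{eta}) we then obtain, up to an overall phase,
\begin{equation}
M=\begin{pmatrix}x&0&0\\0&x+\vf^{-2}y&iz\\0&iz&x+\vf^2y\end{pmatrix},
\end{equation}
with three independent real parameters. This has the form of eq.~(\ref{Mcp}), so
the model gives the mixing pattern of Sect.~5.

The matrix also satisfies $\vf^2M_{22}-\vf^{-2}M_{33}=\sqrt5\,M_{11}$.
Eq.~(\ref{Mcp}) gives $M_{11}=M_2$, $M_{22}=s^2M_1+c^2M_3$ and
$M_{33}=-c^2M_1-s^2M_3$. The real, signed light masses $m_i\propto1/M_i$
therefore obey
\begin{equation}
\frac{6\sqrt5}{m_2}=\frac{9+\kappa}{m_1}+\frac{9-\kappa}{m_3}~.
\label{msr}
\end{equation}
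For normal ordering this reads $1.011=|m_1/m_2|+0.331\,|m_1/m_3|$, since no
other choice of signs is possible. The right-hand side increases with $|m_1|$,
so the solution is unique. Using eq.~(\ref{maj}) for $m_{ee}$, we find
\begin{equation}
(m_1,m_2,m_3)=(17.8,\ 19.8,\ -53.2)\ {\rm meV}~,\qquad|m_{ee}|=5.7\ {\rm meV}~.
\end{equation}
Thus $\theta_{13}$ and the two mass splittings determine the other six neutrino
observables, up to CP conjugation. There is also an inverted solution, with
$|m_3|\approx8$ meV.

The sum of the masses for normal ordering is 0.091 eV. It exceeds the DESI bound
in $\Lambda$CDM, 0.064 eV, but satisfies the bound with evolving dark energy,
0.128 eV \cite{DESI}. The sum rule (\ref{msr}) is specific to our choice of
flavons. The general $M$ of eq.~(\ref{Mcp}) has a fourth parameter, leaves the
mass scale free, and still gives eq.~(\ref{pred}).

Since the superpotential has no higher terms, the leading corrections come from
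the K\"ahler potential. They are of order $\varepsilon^2$, compared with order
$\varepsilon$ in the $A_4$ model of ref.~\cite{AF}. For $\theta_{12}$ they can
be enhanced by up to $(m_1+m_2)/(m_2-m_1)\approx19$. For $\varepsilon$ between
0.01 and 0.02 we estimate them to be at most comparable with the present error.
We have not included renormalization group running.

\section{Summary and conclusion}

Giving the Dirac neutrino mass matrix its own residual symmetry enlarges the set
of mass-independent predictions of finite flavor groups. We have found the
condition for a fixed column for any finite group. For irreducible triplets,
non-conventional columns first occur at order 60, and we have listed all the
possibilities for the two simple groups. Five of them agree with the solar angle
to within $1.3\sigma$, against $2.6\sigma$ for TM$_1$. None of the five can be
obtained from two residual subgroups of any finite group. The $A_5$ column,
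combined with CP, gives eq.~(\ref{pred}) and follows from a natural vacuum
alignment.

The classification has limits. It assumes non-degenerate heavy neutrinos and
takes the residual groups inside $G$. Degenerate spectra, residual groups that
involve additional abelian factors, and larger non-simple groups may give
further columns. We have not considered quarks. Our tables contain more than
forty columns, so the agreement of a few of them with present data is not by
itself evidence for the mechanism.

The predictions can be tested. A JUNO measurement of $\sin^2\theta_{12}$ at the
level of a few per mille would separate the values near 0.298, 0.302 and 0.308.
Long-baseline measurements of $\theta_{23}$ and $\delta$ would then test
eq.~(\ref{sumd}) and the $A_5$ pattern in eq.~(\ref{pred}).

\end{document}
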